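\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newcommand{\al}{\mathfrak{a}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\title{Conservation of holes and the conjugacy problem for Toeplitz subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that topological conjugacy is measure-hyperfinite on the class of Toeplitz subshifts with independent holes and frequent gaps. This class contains every regular Toeplitz subshift, as well as irregular ones of positive entropy in which long filled blocks are exponentially rare. The proof rests on a conservation law for holes. We also show that a selection problem of Kaya is equivalent to the hyperfiniteness question of Sabok and Tsankov, and we answer Kaya's question on finite index extensions.
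\end{abstract}
\maketitle

\section{Introduction}

Borel reducibility compares classification problems by viewing them as equivalence relations on standard Borel spaces. Among the countable Borel equivalence relations that admit no concrete complete invariants, the simplest are the \textit{hyperfinite} ones, namely the increasing unions of finite Borel equivalence relations. A relation is \textit{measure-hyperfinite} if, for every Borel probability measure, it is hyperfinite on a conull Borel set.

Topological conjugacy of subshifts is a universal countable Borel equivalence relation by a theorem of Clemens \cite{Cl}. For minimal subshifts the picture is incomplete. Gao, Jackson, and Seward \cite{GJS} showed that their conjugacy relation is not smooth, and Thomas \cite{Th} showed the same for Toeplitz subshifts. Sabok and Tsankov \cite{ST} asked whether conjugacy of Toeplitz subshifts is hyperfinite. They proved that it is 1-amenable, and hence measure-hyperfinite, on Toeplitz subshifts with separated holes.

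Kaya \cite{Kaya} then obtained hyperfiniteness for separated holes and, more generally, for growing blocks. Gao, Li, Peng, and Sun \cite{GLPS} obtained it for Toeplitz subshifts of rank two, and Li and Peng \cite{LP} recently obtained it for all minimal subshifts of finite rank.

In the work of Sabok--Tsankov and of Kaya, a long filled block of the skeleton survives the application of a conjugacy because \textit{all} filled blocks are long. In a general Toeplitz subshift, the long filled blocks may be exponentially rare among short ones, and repeated conjugacies could conceivably erode each of them at linear speed. We will show that this cannot happen when the holes can be filled independently.

Roughly speaking, a Toeplitz subshift has \textit{independent holes} if almost every fibre over its odometer is a product set. It has \textit{frequent gaps} if, for some $\gamma<1/2$ and infinitely many $k$, the intervals of radius $k$ without holes have density at least $\exp(-k(\log k)^\gamma)$. Precise definitions are given in \S 2.4.

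\begin{theorem}\label{main}
Topological conjugacy is measure-hyperfinite on the class of Toeplitz subshifts with independent holes and frequent gaps over a finite alphabet.
\end{theorem}

Both hypotheses can often be read off from the construction of a Toeplitz sequence.

\begin{corollary}\label{cor}
Topological conjugacy is measure-hyperfinite on every Borel set of subshifts, each of which is generated by a Toeplitz sequence $\alpha$ with a period structure $(p_n)$ satisfying one of the following.
\begin{itemize}
\item[a.] $\alpha$ is regular, i.e. the density of the $p_n$-holes tends to $0$.
\item[b.] For every $n$, every way of filling the $p_n$-holes of $\alpha[0,p_n)$ occurs as some $\alpha[lp_n,(l+1)p_n)$. Moreover, there is $\delta>0$ such that for infinitely many $n$ the $p_n$-skeleton has a filled block of length at least $\delta\log p_n$.
\end{itemize}
\end{corollary}

Case (a) includes separated holes. The first condition in (b) is familiar from the constructions of Williams \cite{Wi}; see also \cite{Do}. The second asks for only one block of logarithmic length per period and places no restriction on the other blocks.

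Theorem \ref{main} does not settle the question of Sabok and Tsankov: it concerns a subclass, and it gives hyperfiniteness only almost everywhere. Kaya proposed approaching the full question by an equivariant selection of Toeplitz points, although he suspected that no such selection exists \cite[Question 2]{Kaya}. We show that the two problems are equivalent.

\begin{theorem}\label{selection}
Let $\cD$ be a Borel set of Toeplitz subshifts. Conjugacy on $\cD$ is hyperfinite if and only if there is a Borel map $s$ choosing a Toeplitz sequence $s(X)\in X$ for each $X\in\cD$, such that $(X,s(X))$ and $(Y,s(Y))$ are pointed conjugate whenever $X$ and $Y$ are conjugate.
\end{theorem}

The plan of the paper is as follows. Section 2 contains background and definitions. In Section 3, we prove two lemmas on conjugacies, a finiteness criterion and the conservation law. In Section 4, we show that a failure of measure-hyperfiniteness produces a random walk which quickly leaves the set of fibres with few holes. In Section 5, we prove that holes move too slowly for this, which gives Theorem \ref{main}. In Section 6, we prove Theorem \ref{selection}, answer the other question of \cite{Kaya}, and describe what remains open.

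\section{Preliminaries}

\subsection{Borel equivalence relations}
Let $E$ be a countable Borel equivalence relation and let $\mu$ be a Borel probability measure. We call $E$ \textit{$\mu$-hyperfinite} if it is hyperfinite on a $\mu$-conull Borel set. We will use the following standard facts \cite{JKL,KM}.
\begin{itemize}
\item Every $\mu$ is absolutely continuous with respect to an $E$-quasi-invariant probability measure.
\item An increasing union of $\mu$-hyperfinite relations is $\mu$-hyperfinite.
\item The $\liminf$ of a sequence of finite Borel equivalence relations is hyperfinite.
\end{itemize}
We will also use that every locally finite Borel graph has a Borel proper colouring with countably many colours \cite{KST}.

\subsection{Entropy}
We write $H$ for Shannon entropy, $I$ for mutual information, and $\KL$ for relative entropy, all with natural logarithms. Besides subadditivity and the chain rules, we need only Pinsker's inequality
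$\|\nu-\nu'\|_1^2\leq 2\,\KL(\nu\|\nu')$. See \cite{CT}.

\subsection{Toeplitz subshifts and their fibres}
Fix a finite alphabet $\al$ and let $\sigma$ be the shift on $\al^\Z$. All intervals are intervals of integers. The \textit{$p$-skeleton} of $\alpha\in\al^\Z$ keeps $\alpha(i)$ when $\alpha$ is constant on $i+p\Z$, and has a blank at the other positions, which are the \textit{$p$-holes}. A \textit{filled block} is a maximal interval without blanks. A non-periodic sequence is \textit{Toeplitz} if no position is a $p$-hole for all $p$. Its orbit closure is a \textit{Toeplitz subshift}.

The following facts can be found in \cite{Wi,Do} and \cite[Section 2]{Kaya}. Toeplitz subshifts are minimal and form a standard Borel space $\cT$. Each $X\in\cT$ has a \textit{scale}, the supernatural least common multiple of its essential periods, and conjugate subshifts have the same scale. A \textit{period structure} is a sequence $p_0\mid p_1\mid\cdots$ whose least common multiple is the scale. Unless another is specified, we use one that depends only on the scale, in a Borel way.

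If $p$ divides the scale, then $X$ is partitioned into $p$ clopen $\sigma^p$-minimal sets, which $\sigma$ permutes cyclically. We call them the \textit{$p$-cells} of $X$. The points of a $p$-cell have a common $p$-skeleton, whose non-blank positions are exactly those at which all these points agree. A conjugacy maps $p$-cells onto $p$-cells.

A \textit{fibre} of $X$ is a non-empty set $F=\bigcap_n W_n$, where $W_n$ is a $p_n$-cell. These are the fibres of the map from $X$ to its odometer, and they do not depend on the period structure. Let $m_X$ be the Haar measure on the set of fibres, so that the fibres inside a given $p$-cell have total measure $1/p$. A conjugacy $f:X\to Y$ maps fibres to fibres and $m_X$ to $m_Y$. After a Borel choice of a base point in each subshift, the pairs $(X,F)$ form a standard Borel space and $X\mapsto m_X$ is Borel.

The \textit{skeleton} of a fibre $F$ is the sequence $z_F$ given by
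\[ z_F(i)=\{x(i):x\in F\}. \]
It is a sequence over the finite alphabet of non-empty subsets of $\al$. We call $i$ a \textit{hole} of $F$ if $|z_F(i)|>1$. By compactness, for each finite interval, $F$ and $W_n$ have the same words on that interval once $n$ is large. In particular, the holes of $F$ are the positions which are $p_n$-holes of $W_n$ for every $n$.

\subsection{Independent holes and frequent gaps}
We say that $X\in\cT$ has \textit{independent holes} if $m_X$-almost every fibre is a \textit{product}, i.e.
\[ F=\prod_{i\in\Z}z_F(i). \]
Put
\[ d_k(X)=m_X\{F: F\text{ has no hole in }[-k,k]\}. \]
We say that $X$ has \textit{frequent gaps} if there is $0\leq\gamma<1/2$ such that
\[ d_k(X)\geq\exp(-k(\log k)^\gamma) \]
for infinitely many $k$. Both properties define Borel subsets of $\cT$.

Let us check that Theorem \ref{main} implies Corollary \ref{cor}. In case (a), almost every fibre is a singleton, so it is a product and $d_k(X)=1$.

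In case (b), let $F=\bigcap_nW_n$ be a fibre other than the countably many that meet the orbit of $\alpha$, and let $K$ be a finite interval. Write $W_n$ as the cell of $\sigma^{r_n}\alpha$. For large $n$, the interval $K+r_n$ lies in a single interval $[lp_n,(l+1)p_n)$, so every filling of the holes of $F$ in $K$ occurs in $W_n$. By compactness, $F$ is a product. Furthermore, a filled block of length at least $2k+1$ in the $p_n$-skeleton gives $d_k(X)\geq1/p_n$. Hence $d_k(X)\geq e^{-3k/\delta}$ for infinitely many $k$.

Here is an example of type (b). Start with $p_0=3$ and the skeleton obtained by repeating $\square0\square$, and put $p_{n+1}=p_n|\al|^{2p_n}$. At stage $n+1$, use each possible filling of the $p_n$-holes on exactly one aligned block of length $p_n$ per period, choosing these blocks to be non-adjacent. Include $[0,p_n)$ at even stages and $[-p_n,0)$ at odd stages, so that every position is eventually filled. The holes keep positive density, so the entropy is positive. The pattern $\square0\square$ occurs in every $p_n$-skeleton, so the blocks do not grow. If $2p_n\leq k<2p_{n+1}$, then $[-k,k]$ contains two adjacent aligned blocks of length $p_n$, one of which is untouched at stage $n+1$. Therefore
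\[ d_k(X)\leq2\sum_{j>n}|\al|^{-p_j}\leq4|\al|^{-k/2}, \]
and the gaps are exponentially rare.

\section{Topological conjugacies and holes}

The \textit{length} $|f|$ of a conjugacy is the least $R$ such that both $f$ and $f^{-1}$ are given by block codes of radius $R$. Fix $R\geq1$, and call a conjugacy of length at most $R$ an \textit{arrow}. Identities and inverses of arrows are arrows. There is a constant $D=D(\al,R)$ such that at most $D$ arrows start at any subshift.

Call a cell \textit{filled} if all its points agree on $[-R,R]$. Our first lemma is a form of the block criterion of Downarowicz, Kwiatkowski, and Lacroix \cite{DKL}, on which \cite{Kaya} is also based. A related use of words that extend uniquely appears in \cite{CyK}.

\begin{lemma}\label{finite}
Consider the graph on the pairs $(X,W)$, where $X\in\cT$ and $W$ is a filled $p$-cell of $X$, in which $(X,W)$ is joined to $(Y,W')$ if some arrow $X\to Y$ maps $W$ onto $W'$. Every component of this graph is finite.
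\end{lemma}
\begin{proof}
Since $W$ is $\sigma^p$-invariant, all its points carry one and the same word on every interval $[lp-R,lp+R]$. So if $f$ is an arrow starting at $X$, there is a map $\phi:\al^p\to\al^p$ with
\[ f(x)[lp,(l+1)p)=\phi\big(x[lp,(l+1)p)\big)\quad\text{for all }x\in W,\ l\in\Z. \]
Maps of this form are closed under composition. Thus every cell in the component of $(X,W)$ is the image of $W$ under one of finitely many maps. Finally, a cell determines its subshift.
\end{proof}

The next lemma says that the weight $\log|z_F(i)|$ is conserved by arrows, with a current that can be computed locally from the skeleton. This current is an inhomogeneous version of the index of a reversible cellular automaton \cite{Kari,GNVW}.

\begin{lemma}\label{current}
Let $f$ be an arrow, and suppose that the fibres $F$ and $F'=f[F]$ are products. Then $z_{F'}(i)$ is determined by $f$ and $z_F[i-R,i+R]$. Moreover, there are numbers $J_i(f,F)$, for $i\in\Z$, such that
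\begin{itemize}
\item[a.] $\log|z_{F'}(i)|-\log|z_F(i)|=J_i(f,F)-J_{i+1}(f,F)$;
\item[b.] $J_i(f^{-1},F')=-J_i(f,F)$;
\item[c.] $J_i(f,F)$ depends only on $f$ and the word $z_F[i-3R,i+3R]$, and $|J_i(f,F)|\leq2R\log|\al|$.
\end{itemize}
\end{lemma}
\begin{proof}
The set $z_{F'}(i)$ is the image of $\prod_{|j-i|\leq R}z_F(j)$ under the block code of $f$. This proves the first assertion.

Let $x\in F$ be random, with independent coordinates, where $x(i)$ is uniform in $z_F(i)$. Put $y=f(x)$. Let $\tau$ be a permutation of $z_{F'}(i)$, acting on the $i$-th coordinate of $F'$. The bijection $f^{-1}\tau f$ of $F$ reads and changes only coordinates in $[i-3R,i+3R]$, so it preserves the law of $x$. Hence the law of $y$ is invariant under all such $\tau$. It follows that $y$ also has independent uniform coordinates.

Let $\cX_i$ and $\cY_i$ be the $\sigma$-algebras generated by $x[i,\infty)$ and $y[i,\infty)$. Then $\cX_{i+R}\subseteq\cY_i$ and $\cY_{i+R}\subseteq\cX_i$. Define
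\[ J_i(f,F)=H(\cY_i\mid\mathcal C)-H(\cX_i\mid\mathcal C), \]
where $\mathcal C\subseteq\cX_i\cap\cY_i$ is any $\sigma$-algebra that contains some $\cX_n$, or equivalently some $\cY_n$. Both terms are finite, and by the chain rule their difference does not depend on $\mathcal C$. Part (b) is immediate. Using one $\mathcal C$ for both $i$ and $i+1$, we get
\[ J_i(f,F)-J_{i+1}(f,F)=H(\cY_i\mid\cY_{i+1})-H(\cX_i\mid\cX_{i+1}), \]
which is (a).

For (c), take $\mathcal C=\cX_{i+R}$. The word $y[i,i+2R)$ is a function of $x[i-R,i+3R)$, and the coordinates of $x$ are independent. Therefore
\[ J_i(f,F)=H\big(y[i,i+2R)\bigm|x[i+R,i+3R)\big)-H\big(x[i,i+R)\big). \]
This formula gives both the locality and the bound.
\end{proof}

\section{Random walks from the failure of hyperfiniteness}

Throughout this section, $\cD\subseteq\cT$ is a Borel set on which conjugacy is not measure-hyperfinite. Let $G_R$ be the graph on $\cD$ that joins two distinct subshifts if there is a conjugacy of length at most $R$ between them. The following is a version of the isoperimetric criterion of Kaimanovich \cite{Kai} and Elek \cite{El}. We include a proof of the form we need.

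\begin{lemma}\label{iso}
There are $R\geq1$, $0<c\leq1$, and a Borel probability measure $M$ on the arrows $f:X\to Y$ between members of $\cD$, with the following properties. The measure $M$ is invariant under $f\mapsto f^{-1}$. If $\pi$ is the law of $X$ under $M$, then
\[ \int|u(X)-u(Y)|\,dM\geq c\int u\,d\pi \]
for every bounded Borel $u\geq0$ such that $G_R\upharpoonright\{u>0\}$ has finite components.
\end{lemma}
\begin{proof}
Choose a quasi-invariant probability measure $\mu$ for which conjugacy is not $\mu$-hyperfinite. By \S 2.1, there is $R$ such that the connectedness relation of $G_R$ is not $\mu$-hyperfinite. Integrate the counting measure on the arrows starting at $X$ with respect to $\mu$, and add the image of this measure under inversion. We obtain a finite, inversion invariant measure $M_0$ whose source marginal $\pi_0$ is equivalent to $\mu$. Write $M_0(A,B)$ for the measure of the set of arrows from $A$ to $B$.

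We claim that there are a Borel set $B$ of positive measure and $0<c\leq 1$ such that
\begin{equation}\label{eq-iso}
M_0(A,B\setminus A)\geq c\,\pi_0(A)
\end{equation}
for every Borel $A\subseteq B$ on which $G_R$ has finite components.

Suppose otherwise, and fix $c$. Successively remove sets $A$ which violate \eqref{eq-iso} relative to the set $B$ that remains. Each has positive measure, so after countably many steps the remainder is null. The components of the removed sets form a finite Borel equivalence relation, and the arrows joining different classes have measure at most $2c\,\pi_0(\cD)$. Do this for $c=2^{-n}$. By the Borel--Cantelli lemma and quasi-invariance, the $\liminf$ of these relations agrees with the connectedness relation of $G_R$ on a conull set. This contradiction proves the claim.

Let $M$ be the normalized restriction of $M_0$ to the arrows from $B$ to $B$. Apply \eqref{eq-iso} to $A=B\cap\{u>a\}$ and integrate over $a>0$.
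\end{proof}

Fix these $R,c,M,\pi$. Disintegrating $M$ over $\pi$ gives a probability measure $P(X,\cdot)$ on the arrows starting at $X$. Let $\Omega$ be the space of pairs $\xi=(X,F)$, where $X\in\cD$ and $F$ is a fibre of $X$, with the measure
\[ \lambda=\int m_X\,d\pi(X). \]
We consider the random walk on $\Omega$ which chooses $f:X\to Y$ according to $P(X,\cdot)$ and moves from $(X,F)$ to $(Y,f[F])$. Since $M$ is inversion invariant and arrows preserve the Haar measures, this walk is reversible with respect to $\lambda$. Its Markov operator $\mathbf P$ is therefore a self-adjoint contraction of $L^2(\lambda)$.

Put $\psi_k(i)=\max\{0,1-|i|/k\}$, and measure the number of holes near the origin by
\[ h_k(X,F)=\sum_{i\in\Z}\psi_k(i)\log|z_F(i)|. \]

\begin{proposition}\label{gap}
There are $\eta>0$ and $0<\rho<1$ such that for all $k\geq8R$, the set $L_k=\{h_k\leq\eta k\}$ satisfies $\|\one_{L_k}\mathbf P\one_{L_k}\|\leq\rho$.
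\end{proposition}
\begin{proof}
Let $\xi$ have law $\lambda$, and let $\xi'$ be the result of one step from $\xi$. Let $U_i\subseteq\Omega$ consist of the pairs whose fibre has no hole in $[i-R,i+R]$. We first show that
\begin{equation}\label{eq-U}
\Ex|g(\xi)-g(\xi')|\geq c\int g\,d\lambda
\end{equation}
for every integrable $g\geq0$ vanishing outside $U_i$. The shift preserves $\lambda$ and commutes with arrows, so we may assume that $i=0$. By passing to level sets, we may assume that $g=\one_A$.

Let $U^n$ be the set of $(X,F)$ such that the $p_n$-cell containing $F$ is filled. The sets $U^n$ increase to $U_0$, so by dominated convergence we may also assume that $A\subseteq U^n$. Consider the graph of Lemma \ref{finite} on the filled $p_n$-cells of members of $\cD$. Say that two distinct components conflict if they involve equal or $G_R$-adjacent subshifts. The components are finite, so the conflict graph is locally finite and has a countable Borel proper colouring.

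Let $A_j$ consist of the elements of $A$ whose cell lies in a component of colour $j$, and put
\[ u_j(X)=m_X\{F:(X,F)\in A_j\}. \]
Then $G_R\upharpoonright\{u_j>0\}$ has finite components. If $\xi$ and $\xi'$ both lie in $A$, then their cells lie in one component, so they belong to the same $A_j$. By Lemma \ref{iso},
\begin{align*}
\Ex|\one_A(\xi)-\one_A(\xi')|&=\sum_j\Ex|\one_{A_j}(\xi)-\one_{A_j}(\xi')|\\
&\geq\sum_j\int|u_j(X)-u_j(Y)|\,dM\geq c\,\lambda(A).
\end{align*}
This proves \eqref{eq-U}.

Now let $\eta=c/(48(4R+1))$, and let $g\geq0$ be integrable and vanish outside $L_k$. Let $n_i$ be the indicator of having a hole in $[i-2R,i+2R]$. If $n_i(\xi)=0$, then both $\xi$ and $\xi'$ lie in $U_i$. Applying \eqref{eq-U} to $g\one_{U_i}$ therefore gives
\[ c\int g(1-n_i)\,d\lambda\leq\Ex|g(\xi)-g(\xi')|+\int gn_i\,d\lambda. \]
An element of $L_k$ has at most $3\eta k$ holes in $[-k/2,k/2]$. So on $L_k$, the average of $n_i$ over $|i|\leq k/4$ is at most $12(4R+1)\eta=c/4$. Averaging over these $i$, we obtain
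\[ \Ex|g(\xi)-g(\xi')|\geq\frac c2\int g\,d\lambda. \]

We finish with Cheeger's argument. Let $v$ be a real unit vector in $L^2(\lambda)$ vanishing outside $L_k$. Taking $g=v^2$ and using the Cauchy--Schwarz inequality, we get
\[ \frac{c^2}4\leq\Ex\big(v(\xi)-v(\xi')\big)^2\cdot\Ex\big(v(\xi)+v(\xi')\big)^2=4\big(1-\langle\mathbf Pv,v\rangle^2\big). \]
Since $\mathbf P$ is self-adjoint, $\rho=\sqrt{1-c^2/16}$ works.
\end{proof}

\section{Proof of the main result}

We keep the random walk of Section 4, and now assume that every member of $\cD$ has independent holes. Write $\xi_t=(X_t,F_t)$ for the state at time $t$, write $f_t:X_{t-1}\to X_t$ for the $t$-th arrow, and put $z_t=z_{F_t}$. The letter $C$ denotes constants depending only on $\al$ and $R$.

By Lemma \ref{current}, $h_k$ changes by at most $C$ in one step. The next proposition shows that its expected speed tends to zero as $k\to\infty$, however atypical the initial fibre is. The idea is that a net current at a site requires the nearby skeleton to remember the last arrow, and this memory cannot be stored at most sites at once. Bounding currents by entropy production is a standard idea in hydrodynamic limits \cite{GPV}, and the information about the last arrow plays the role of the boundary entropy in \cite{KV}.

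\begin{proposition}\label{slow}
Let $k$ be sufficiently large, let $T\geq k$ be an integer, and put $\varepsilon=\log\log k/\log k$. Suppose that the law of $\xi_0$ is absolutely continuous with respect to $\lambda$, and that the law of $X_0$ has density at most $k^2$ with respect to $\pi$. Then for all $t\leq T$,
\[ |\Ex h_k(\xi_t)-\Ex h_k(\xi_0)|\leq CT\sqrt\varepsilon. \]
\end{proposition}
\begin{proof}
Almost surely, every $F_t$ is a product, and so is its image under every arrow to a member of $\cD$. Thus Lemma \ref{current} applies throughout. For $t\geq1$, put
\[ Z_t(i)=z_t[i-3R,i+3R],\qquad \iota_t(i)=I\big(f_t;Z_t(i)\bigm|X_t\big). \]
Note that $\iota_t(i)\leq\log D$.

\smallskip
\textit{Step 1.} We claim that
\begin{equation}\label{eq-info}
\sum_{t=1}^T\sum_{|i|\leq k}\iota_t(i)\leq CTk\varepsilon.
\end{equation}
Let $Q=\lceil\log k\rceil$ and $N=\lfloor\log k/\log Q\rfloor$. Then $Q^N\leq k$ and $1/N+1/Q\leq C\varepsilon$. For $a\in\Z$ and $0\leq j\leq N$, define
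\[ S_t(a,j)=\sum_{0\leq q<Q^{N-j}}H\big(z_t[a+qQ^j,a+(q+1)Q^j)\bigm|X_t\big). \]
This quantity lies in $[0,CQ^N]$, and by subadditivity it is non-increasing in $j$. Hence we can fix $j$ with $1\leq j<N$ such that
\begin{equation}\label{eq-scale}
\sum_{t=1}^T\sum_{a=-3k}^{k}\big(S_t(a,j)-S_t(a,j+1)\big)\leq\frac{CTkQ^N}{N}.
\end{equation}
Put $\ell=Q^j$ and $m=\lfloor\ell/(10R)\rfloor$. Since $k$ is large, $m\geq1$. For $m\leq t\leq T$, let $w_t=(f_{t-m+1},\dots,f_t)$ and
\[ K_t(b)=I\big(w_t;z_t[b,b+\ell)\bigm|X_t\big). \]

We first bound $K_t$ from below. Let $b=i-\lfloor\ell/2\rfloor$, so that $[b,b+\ell)$ contains $[i-(m+3)R,i+(m+3)R]$. By the chain rule,
\[ K_t(b)=\sum_{s=t-m+1}^tI\big(f_s;z_t[b,b+\ell)\bigm|X_s,f_{s+1},\dots,f_t\big). \]
Given $f_{s+1},\dots,f_t$, the word $z_t[b,b+\ell)$ determines $Z_s(i)$, by Lemma \ref{current} applied to the inverses of these arrows. Moreover, given $X_s$, these arrows are independent of $(f_s,F_s)$, because $P$ does not depend on the fibre. So the term with index $s$ is at least $\iota_s(i)$, and
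\begin{equation}\label{eq-lower}
K_t(i-\lfloor\ell/2\rfloor)\geq\sum_{s=t-m+1}^t\iota_s(i).
\end{equation}

We next bound $K_t$ from above. Let $V_1,\dots,V_Q$ be consecutive subwords of $z_t$ of length $\ell$, and let $V$ be their concatenation. Since $H(w_t\mid X_t)\leq m\log D$, we have
\[ \sum_qH(V_q\mid X_t,w_t)\geq H(V\mid X_t,w_t)\geq H(V\mid X_t)-m\log D. \]
Apply this to each of the $Q^{N-j-1}$ consecutive intervals of length $Q\ell$ in $[a,a+Q^N)$. The result is
\begin{equation}\label{eq-upper}
\sum_{0\leq q<Q^{N-j}}K_t(a+q\ell)\leq S_t(a,j)-S_t(a,j+1)+Q^{N-j-1}m\log D.
\end{equation}

Now sum \eqref{eq-upper} over $-3k\leq a\leq k$ and $m\leq t\leq T$. Each $b\in[-2k,k]$ has exactly $Q^{N-j}$ representations as $a+q\ell$. Dividing by $Q^{N-j}$ and using \eqref{eq-scale}, we get
\[ \sum_{t=m}^T\sum_{b=-2k}^kK_t(b)\leq CTk\Big(\frac\ell N+\frac mQ\Big)\leq CTkm\varepsilon. \]
By \eqref{eq-lower}, the left-hand side is at least $m\sum_{s=m}^{T-m}\sum_{|i|\leq k}\iota_s(i)$. The remaining values of $s$ contribute at most $Cmk$ to the sum in \eqref{eq-info}, and $m\leq T/Q$. This proves the claim.

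\smallskip
\textit{Step 2.} Let $\pi_t$ be the law of $X_t$, and put
\[ \beta_t=\Ex\,\KL\big(\mathrm{law}(f_t^{-1}\mid X_t)\bigm\|P(X_t,\cdot)\big). \]
Since $M$ is inversion invariant, the chain rule gives
\[ \KL(\pi_{t-1}\|\pi)=\KL(\mathrm{law}(f_t)\|M)=\KL(\mathrm{law}(f_t^{-1})\|M)=\KL(\pi_t\|\pi)+\beta_t. \]
Therefore
\begin{equation}\label{eq-beta}
\sum_{t=1}^T\beta_t\leq\KL(\pi_0\|\pi)\leq2\log k.
\end{equation}
Conditioning further on $Z_t(i)$ adds exactly the mutual information:
\begin{equation}\label{eq-KL}
\Ex\,\KL\big(\mathrm{law}(f_t^{-1}\mid X_t,Z_t(i))\bigm\|P(X_t,\cdot)\big)=\iota_t(i)+\beta_t.
\end{equation}

\smallskip
\textit{Step 3.} Let $e_t(i)=\Ex J_i(f_t,F_{t-1})$ be the expected current. By Lemma \ref{current}.b,
\[ e_t(i)+e_{t+1}(i)=\Ex J_i(f_{t+1},F_t)-\Ex J_i(f_t^{-1},F_t). \]
By Lemma \ref{current}.c, $J_i(f,F_t)$ is a bounded function of $f$ and $Z_t(i)$. Given $X_t$ and $Z_t(i)$, the arrow $f_{t+1}$ has law $P(X_t,\cdot)$. Hence \eqref{eq-KL} and Pinsker's inequality yield
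\[ |e_t(i)+e_{t+1}(i)|\leq C\sqrt{\iota_t(i)+\beta_t}. \]
Grouping the times into consecutive pairs, with at most one left over, we obtain for $t\leq T$ that
\[ \Big|\sum_{s=1}^te_s(i)\Big|\leq C+C\sum_{s=1}^T\sqrt{\iota_s(i)+\beta_s}. \]

Finally, Lemma \ref{current}.a and summation by parts give
\[ \Ex h_k(\xi_t)-\Ex h_k(\xi_0)=\sum_{|i|\leq k}\big(\psi_k(i)-\psi_k(i-1)\big)\sum_{s=1}^te_s(i). \]
The increments of $\psi_k$ have absolute value at most $1/k$. By the Cauchy--Schwarz inequality, \eqref{eq-info}, and \eqref{eq-beta}, the right-hand side has absolute value at most
\[ C+\frac Ck\sqrt{Tk}\,\sqrt{Tk\varepsilon+k\log k}\leq CT\sqrt\varepsilon.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cD$ be the class of Toeplitz subshifts with independent holes and frequent gaps. Suppose that conjugacy on $\cD$ is not measure-hyperfinite. Construct the random walk of Section 4, and let $\eta$ and $\rho$ be given by Proposition \ref{gap}.

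There is a rational $0\leq\gamma<1/2$ such that the sets
\[ B_k=\{X\in\cD:d_k(X)\geq\exp(-k(\log k)^\gamma)\} \]
satisfy $\pi(\limsup_kB_k)>0$. By the Borel--Cantelli lemma, $\pi(B_k)\geq k^{-2}$ for infinitely many $k$. We let $k$ tend to infinity through these values. Fix $\gamma<\gamma'<1/2$ and put $T=\lceil k(\log k)^{\gamma'}\rceil$.

Start the walk as follows. Choose $X_0$ according to $\pi$ conditioned on $B_k$. Then choose $F_0$ according to $m_{X_0}$ conditioned on having no hole in $[-k,k]$. Thus $h_k(\xi_0)=0$, and the density $v$ of $\xi_0$ with respect to $\lambda$ satisfies
\[ \|v\|_2\leq\|v\|_\infty\leq k^2\exp(k(\log k)^\gamma). \]
By Proposition \ref{slow} and Markov's inequality, for all $t\leq T$,
\[ \Pr(\xi_t\notin L_k)\leq\frac{CT}{\eta k}\sqrt{\frac{\log\log k}{\log k}}. \]
The right-hand side tends to $0$ because $\gamma'<1/2$. For $0<\theta<1/2$, let $\mathcal A_\theta$ be the event that $\xi_t\notin L_k$ for at most $\theta(T+1)$ of the times $0\leq t\leq T$. A second application of Markov's inequality shows that
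\begin{equation}\label{eq-stay}
\Pr(\mathcal A_\theta)\longrightarrow1\quad\text{for each fixed }\theta.
\end{equation}

On the other hand, fix $S\subseteq\{0,\dots,T\}$. Let $\Pi_t$ be the identity for $t\in S$ and multiplication by $\one_{L_k}$ for $t\notin S$. Then
\[ \Pr(\xi_t\in L_k\text{ for all }t\notin S)=\big\langle v,(\Pi_0\mathbf P\Pi_1)(\Pi_1\mathbf P\Pi_2)\cdots(\Pi_{T-1}\mathbf P\Pi_T)\one\big\rangle. \]
All $T$ factors are contractions. By Proposition \ref{gap}, at least $T-2|S|$ of them have norm at most $\rho$. The number of sets $S$ with $|S|\leq\theta(T+1)$ is at most $e^{(T+1)\mathrm h(\theta)}$, where $\mathrm h(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$. Consequently,
\[ \Pr(\mathcal A_\theta)\leq\|v\|_2\,e^{(T+1)\mathrm h(\theta)}\rho^{T-2\theta(T+1)}. \]
If $\theta$ is small enough in terms of $\rho$, there is thus $\kappa>0$ such that for large $k$,
\[ \Pr(\mathcal A_\theta)\leq k^2\exp\big(k(\log k)^\gamma-\kappa k(\log k)^{\gamma'}\big). \]
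This tends to $0$, contradicting \eqref{eq-stay}.
\end{proof}

\section{Concluding remarks}

We now turn to the two questions posed in \cite{Kaya}. The proof of Theorem \ref{selection} resembles the classical argument that moves a cocycle of a hyperfinite relation into a dense subgroup; compare \cite{GS}.

\begin{proof}[Proof of Theorem \ref{selection}]
Suppose that $s$ exists. It reduces conjugacy on $\cD$ to pointed conjugacy at Toeplitz points, which is hyperfinite, as observed in \cite[Section 6]{Kaya}. Indeed, by the criterion of \cite{DKL} (see \cite[Section 3]{Kaya}), the latter is the increasing union over $n$ of the following finite relations: the two sequences have the same scale, and one is obtained from the other by applying a single permutation of $\al^{p_n}$ to every aligned block of length $p_n$.

Conversely, write conjugacy on $\cD$ as an increasing union of finite Borel equivalence relations $\approx_n$, where $\approx_0$ is equality. Let $X^{(n)}$ be the least member of the $\approx_n$-class of $X$ in a fixed Borel linear order. For every $Y$ with $Y=Y^{(n)}$, we will choose a cell $W_n(Y)\subseteq Y$ and a conjugacy $\varphi_{n,Y}:Y^{(n+1)}\to Y$. Writing
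\[ \Phi_{n,X}=\varphi_{0,X}\circ\varphi_{1,X^{(1)}}\circ\dots\circ\varphi_{n-1,X^{(n-1)}}:X^{(n)}\to X, \]
we require that
\begin{itemize}
\item[a.] $\varphi_{n,Y}[W_{n+1}(Y^{(n+1)})]\subseteq W_n(Y)$;
\item[b.] all points of $\Phi_{n+1,X}[W_{n+1}(X^{(n+1)})]$ agree on $[-n,n]$, for every $X$.
\end{itemize}

Start with the $1$-cell $W_0(Y)=Y$. At stage $n$, fix $Z=Z^{(n+1)}$ and a Toeplitz point $\zeta\in Z$. For each of the finitely many $Y=Y^{(n)}$ with $Y^{(n+1)}=Z$, take any conjugacy $Z\to Y$. By minimality, we may compose it with a power of $\sigma$ so that it sends $\zeta$ into $W_n(Y)$. Call the result $\varphi_{n,Y}$. The cells containing $\zeta$ shrink to $\{\zeta\}$, so a sufficiently small one satisfies the finitely many instances of (a) and (b) that concern $Z$. There are only countably many choices of cells and conjugacies, and the requirements are Borel. By the Lusin--Novikov theorem, the choices can be made in a Borel way.

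The cells $\Phi_{n,X}[W_n(X^{(n)})]$ decrease to a single point $s(X)$. By (b), each coordinate of $s(X)$ is constant on a cell containing $s(X)$, so $s(X)$ is Toeplitz. Finally, the point $\Phi_{n,X}^{-1}(s(X))$ depends only on $X^{(n)}$. So if $X\approx_nY$, then $\Phi_{n,Y}\circ\Phi_{n,X}^{-1}$ maps $s(X)$ to $s(Y)$.
\end{proof}

For a Borel equivalence relation $E$, let $E^\fin$ relate two non-empty finite sets when they meet the same $E$-classes. Kaya \cite[Question 1]{Kaya} asked whether a countable $E$ with $E^\fin\nleq_BE$ must have a finite index extension that is not Borel reducible to $E$. Known results combine to give a negative answer.

\begin{proposition}
There is a countable Borel equivalence relation $E$ such that every finite index extension of $E$ is Borel reducible to $E$, but $E^\fin$ is not.
\end{proposition}
\begin{proof}
Consider the class of countable Borel equivalence relations that have a treeable Borel subrelation of finite index. These are the relations structurable by forests with finitely many components, so the class has a universal member $E$ \cite{CK}. The class is closed under finite index extensions, which gives the first assertion.

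Let $E_{\mathbb F}$ be induced by a free ergodic probability measure preserving action of the free group $\mathbb F_2$. The map $(x,y)\mapsto\{(x,0),(y,1)\}$ shows that
\[ E_{\mathbb F}\times E_{\mathbb F}\leq_B(E_{\mathbb F}\oplus E_{\mathbb F})^\fin\leq_BE^\fin. \]
Suppose that $E^\fin\leq_BE$. Pulling back a treeable finite index subrelation of $E$ gives a finite index subrelation of $E_{\mathbb F}\times E_{\mathbb F}$. It is treeable, since treeability passes down under Borel reductions \cite{JKL}. By Gaboriau \cite{Ga}, its second $\ell^2$-Betti number is then $0$. But by the same paper this number is the index times $\beta_2^{(2)}(\mathbb F_2\times\mathbb F_2)=1$, a contradiction.
\end{proof}

Proposition \ref{gap} holds for arbitrary Toeplitz subshifts, and each hypothesis of Theorem \ref{main} enters at one point afterwards. Independence of holes makes the current a local function of a sequence over a finite alphabet. Frequency of gaps ensures that the time scale of Proposition \ref{slow} is long enough to pay for starting the walk in a gap. We do not know whether either hypothesis can be removed.

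\begin{question}
Is conjugacy measure-hyperfinite on all Toeplitz subshifts with independent holes? Is it measure-hyperfinite on all Toeplitz subshifts with frequent gaps?
\end{question}

\begin{thebibliography}{GNVW}
\bibitem[CK]{CK} R. Chen and A. S. Kechris, \emph{Structurable equivalence relations}, Fund. Math. 242 (2018).
\bibitem[Cl]{Cl} J. D. Clemens, \emph{Isomorphism of subshifts is a universal countable Borel equivalence relation}, Israel J. Math. 170 (2009).
\bibitem[CT]{CT} T. M. Cover and J. A. Thomas, \emph{Elements of information theory}, 2nd ed., Wiley, 2006.
\bibitem[CyK]{CyK} V. Cyr and B. Kra, \emph{The automorphism group of a minimal shift of stretched exponential growth}, J. Mod. Dyn. 10 (2016).
\bibitem[Do]{Do} T. Downarowicz, \emph{Survey of odometers and Toeplitz flows}, Contemp. Math. 385 (2005).
\bibitem[DKL]{DKL} T. Downarowicz, J. Kwiatkowski, and Y. Lacroix, \emph{A criterion for Toeplitz flows to be topologically isomorphic and applications}, Colloq. Math. 68 (1995).
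\bibitem[El]{El} G. Elek, \emph{Finite graphs and amenability}, J. Funct. Anal. 263 (2012).
\bibitem[Ga]{Ga} D. Gaboriau, \emph{Invariants $\ell^2$ de relations d'\'equivalence et de groupes}, Publ. Math. IH\'ES 95 (2002).
\bibitem[GJS]{GJS} S. Gao, S. Jackson, and B. Seward, \emph{Group colorings and Bernoulli subflows}, Mem. Amer. Math. Soc. 241 (2016).
\bibitem[GLPS]{GLPS} S. Gao, R. Li, B. Peng, and Y. Sun, \emph{Toeplitz subshifts of finite rank}, preprint, 2025.
\bibitem[GS]{GS} V. Ya. Golodets and S. D. Sinelshchikov, \emph{Classification and structure of cocycles of amenable ergodic equivalence relations}, J. Funct. Anal. 121 (1994).
\bibitem[GNVW]{GNVW} D. Gross, V. Nesme, H. Vogts, and R. F. Werner, \emph{Index theory of one dimensional quantum walks and cellular automata}, Comm. Math. Phys. 310 (2012).
\bibitem[GPV]{GPV} M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, \emph{Nonlinear diffusion limit for a system with nearest neighbor interactions}, Comm. Math. Phys. 118 (1988).
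\bibitem[JKL]{JKL} S. Jackson, A. S. Kechris, and A. Louveau, \emph{Countable Borel equivalence relations}, J. Math. Log. 2 (2002).
\bibitem[Kai]{Kai} V. A. Kaimanovich, \emph{Amenability, hyperfiniteness, and isoperimetric inequalities}, C. R. Acad. Sci. Paris S\'er. I Math. 325 (1997).
\bibitem[KV]{KV} V. A. Kaimanovich and A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983).
\bibitem[Kar]{Kari} J. Kari, \emph{Representation of reversible cellular automata with block permutations}, Math. Systems Theory 29 (1996).
\bibitem[Kay]{Kaya} B. Kaya, \emph{The complexity of the topological conjugacy problem for Toeplitz subshifts}, arXiv:1602.08179.
\bibitem[KM]{KM} A. S. Kechris and B. D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math. 1852, Springer, 2004.
\bibitem[KST]{KST} A. S. Kechris, S. Solecki, and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999).
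\bibitem[LP]{LP} R. Li and B. Peng, \emph{The conjugacy relation on minimal subshifts of finite rank is hyperfinite}, arXiv:2612.30064.
\bibitem[ST]{ST} M. Sabok and T. Tsankov, \emph{On the complexity of topological conjugacy of Toeplitz subshifts}, arXiv:1506.07671.
\bibitem[Th]{Th} S. Thomas, \emph{Topological full groups of minimal subshifts and just-infinite groups}, Proceedings of the 12th Asian Logic Conference, World Scientific, 2013.
\bibitem[Wi]{Wi} S. Williams, \emph{Toeplitz minimal flows which are not uniquely ergodic}, Z. Wahrsch. Verw. Gebiete 67 (1984).
\end{thebibliography}
\end{document}
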